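\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\p}{\partial}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\begin{document}

\title{Harmonic polynomials and minimal energy\\ Yang--Mills connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a compact Lie group $G$ and a principal $G$-bundle $E$ over a connected oriented Riemannian four manifold $M$. The curvature of a connection $A$ on $E$ has a self-dual and an anti-self-dual part, $F_A=F_A^++F_A^-$, and the energy of $A$ is
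$$YM(A)=\|F_A^+\|^2+\|F_A^-\|^2.$$
Instantons, for which one of the two parts vanishes, minimize this energy. So does the sum of a self-dual and an anti-self-dual connection, as long as it is varied only through such sums. One may ask whether every local minimum is of this kind. Bourguignon, Lawson, and Simons \cite{bls}, \cite{bl} showed that on $S^4$ and other homogeneous spaces, stability forces the components of $F_A^+$ to commute with those of $F_A^-$ at each point. This answers the question for some groups of low rank. Stern \cite{st} answered it for all $G$ by extending the commutation to all derivatives of the curvature. For a recent application, which takes Stern's result as an input, see \cite{gx}.

The purpose of this note is to give a short proof of Stern's theorem. Its setting, fixed at the start of \cite[Section 3]{st}, is the following. A Lie group $K$ of isometries acts transitively on $M$, and its Lie algebra $\fk$, viewed as a space of Killing fields, has an $Ad(K)$-invariant inner product for which
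\begin{equation}\label{normal}
\text{each evaluation map }\fk\to T_xM\text{ is isometric on the orthogonal complement of its kernel.}
\end{equation}
Such an $M$ is called {\em normal homogeneous}. Examples are $S^4$, $\mathbb{CP}^2$, and all products of round spheres, flat tori, and Euclidean spaces.

\begin{theorem}[Stern]\label{main}
Let $A$ be a local minimum of $YM$ on a principal $G$-bundle $E$ over an oriented normal homogeneous four manifold $M$. When $M$ is not compact, suppose that $\nabla_A^mF_A\in L^2\cap L^4$ for all $m\geq0$. Then there are $\nabla_A$-stable subbundles $k^+,k^-\subset ad(E)$ such that $F_A^\pm$ takes values in $k^\pm$,
$$[k^+,k^-]=0,$$
$k^+$ has self-dual curvature, and $k^-$ has anti-self-dual curvature.
\end{theorem}

As in \cite{st}, we prove $[\nabla_A^NF_A^+,F_A^-]=0$ by induction on $N$. The test connections are Taylor polynomials of Stern's, and the final appeal to analyticity is also his. The difficulty in \cite{st} lies in the inductive step. There a spherical average is evaluated by examining all contractions of its indices, and then eighteen relations among the derivatives of nine commutators are substituted into sixteen further equations. We replace both computations by one observation, Lemma \ref{sym}: the tensor that obstructs the inductive step is symmetric and trace free. The leading term in the change of energy is therefore a {\em harmonic} polynomial on $\fk$. It is nonnegative and vanishes at the origin, so it is zero, and polarization finishes the step. The case $N=0$ needs no separate treatment. The mechanism is that of Earnshaw's theorem in electrostatics. Lemma \ref{sym} is in the spirit of Penrose's exact sets of fields \cite{pr} and of the twistor obstructions studied by Buchdahl \cite{bu}, but uses neither.

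The word ``normal'' does not appear in the statement of the theorem in \cite{st}. Instead, (\ref{normal}) is asserted there to be available on every space under consideration, and is then used in the proof. It is not always available, and it cannot be dropped.

\begin{theorem}\label{example}
There is a positively curved, compact, oriented, homogeneous three manifold $Y$ for which the conclusion of Theorem \ref{main} fails, with $G=SO(3)$, for
\begin{enumerate}
\item[(a)] a local minimum of $YM$ on $Y\times S^1$;
\item[(b)] a connection on $Y\times\IR$ that has $\nabla_A^mF_A\in L^2\cap L^4$ for all $m$ and minimizes $YM$ under all compactly supported variations.
\end{enumerate}
\end{theorem}

Thus Theorem \ref{main} is the statement that the argument of \cite{st} addresses, and the statement without (\ref{normal}) is false in both the compact and the noncompact case. We do not know whether {\em absolute} minima on compact homogeneous spaces that are not normal must split. Sections \ref{prelim} and \ref{proof} contain the whole proof of Theorem \ref{main}. Section \ref{ex}, which is independent of them, proves Theorem \ref{example}.

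\section{Preliminaries}\label{prelim}

Let $M$ and $A$ be as in Theorem \ref{main}. We write $F=F_A$ and $\nabla=\nabla_A$, and let $P^-$ be the projection onto anti-self-dual forms. Pointwise inner products, formed with an invariant metric on the Lie algebra of $G$, are written $\langle\cdot,\cdot\rangle$, and $L^2$ inner products $(\cdot,\cdot)$. Indices $a,b,c$ refer to an orthonormal frame $\{e_a\}$, and $i_v$ is interior multiplication by $v$.

Let $\cS$ be the space of smooth $ad(E)$ valued forms whose covariant derivatives of all orders lie in $L^2\cap L^4$, with the topology given by these norms. For compact $M$ this is the $C^\infty$ topology. By a {\em local minimum} we mean that $YM(A+\psi)\geq YM(A)$ for all compactly supported $1$-forms $\psi$ in some neighborhood of $0$ in $\cS$. This includes absolute minima, and local minima for any $C^m$ or $H^m$ norm. The Yang--Mills equation and the Bianchi identity then give
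\begin{equation}\label{ym}
d_AF^\pm=0,\qquad d_A^*F^\pm=0.
\end{equation}

Set
$$\Theta(\psi)=F_{A+\psi}-F=d_A\psi+\tfrac12[\psi\wedge\psi],$$
and define a symmetric endomorphism $R$ of $T^*M\otimes ad(E)$ by
$$\langle R\alpha,\beta\rangle=\langle F^-,[\alpha\wedge\beta]\rangle,\qquad\text{that is,}\qquad (R\alpha)_b=\sum_a[F^-_{ab},\alpha_a].$$
By Chern--Weil theory, a compactly supported $\psi$ changes $\|F^+\|^2$ and $\|F^-\|^2$ by the same amount. Since $d_A^*F^-=0$, this amount is $(R\psi,\psi)+\|P^-\Theta(\psi)\|^2$. Hence
\begin{equation}\label{min}
0\leq (R\psi,\psi)+\|P^-\Theta(\psi)\|^2\qquad\text{for all $\psi$ near $0$ in }\cS.
\end{equation}
The restriction on the support has been removed by continuity. Compactly supported forms are dense in $\cS$, because a homogeneous space has exhausting cutoff functions with uniform bounds on the derivatives of each order.

Let $\fc_x\subset ad(E)_x$ be the subalgebra of elements that commute with every component of $F^-(x)$. We write $\alpha\equiv\beta$ when all components of the tensor $\alpha-\beta$ lie in $\fc_x$. Clearly $R$ annihilates every $1$-form $\alpha\equiv0$. Moreover, for a local section $u$ of $ad(E)$,
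\begin{equation}\label{exact}
u\equiv0\text{ on an open set}\quad\Longrightarrow\quad R\,d_Au=0\text{ on that set},
\end{equation}
since (\ref{ym}) gives $\sum_a[F^-_{ab},\nabla_au]=\sum_a\nabla_a[F^-_{ab},u]=0$.

The next lemma is the linear algebra behind the argument of \cite{bl}.

\begin{lemma}\label{alg}
Let $\omega$ be a self-dual $2$-form at $x$ with values in $ad(E)_x$. Then
\begin{enumerate}
\item[(i)] $\sum_a\langle R\,i_{e_a}\omega,i_{e_a}\omega\rangle=0$;
\item[(ii)] if $R\,i_v\omega=0$ for all $v\in T_xM$, then $\omega\equiv0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $T_xM$ with $\IH$, and $2$-forms with skew matrices, so that $\Lambda^+$ and $\Lambda^-$ are spanned by the left multiplications $I_p$ and the right multiplications $J_r$ by $\qi,\qj,\qk$. If $\omega=\sum_p I_p\otimes\omega_p$ and $F^-=\sum_r J_r\otimes f_r$, then
$$R\,i_v\omega=\sum_{p,r}J_rI_pv\otimes[f_r,\omega_p].$$
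The map $z\mapsto\lambda z\mu$ of $\IH$ has trace $4\,\mathrm{Re}\,\lambda\;\mathrm{Re}\,\mu$. So $\mathrm{tr}(I_{p'}J_rI_p)=0$, which gives (i). By the same formula the nine matrices $J_rI_p$ are mutually orthogonal, which gives (ii).
\end{proof}

\section{Normal Homogeneous Spaces}\label{proof}

For $X\in\fk$, let $L_X=d_Ai_X+i_Xd_A$. This operator is $\nabla_X$ plus an algebraic term, linear in $\nabla X$, which acts only on the form indices. It is a derivation of the bracket and commutes with $i_X$. As $X$ is Killing, it also commutes with $P^-$. From $d_A^2=[F\wedge\cdot\,]$ we get
\begin{equation}\label{comm}
L_Xd_A\psi=d_AL_X\psi+[i_XF\wedge\psi].
\end{equation}
If $\{X_j\}$ is an orthonormal basis of $\fk$, the function $\sum_j|\nabla^mX_j|^2$ is $K$-invariant and so is constant. Hence $X$ and its derivatives are bounded, and $i_X$ and $L_X$ preserve $\cS$.

\subsection{Variations}

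Fix an integer $N\geq0$, and put $n=N+1$. For $X\in\fk$, consider
$$\psi_t=\sum_{m=1}^{n}\frac{t^m}{m!}\,i_XL_X^{m-1}F^+\in\cS.$$
For $N=0$ this is the variation used in \cite{bl}. In general it is a Taylor polynomial of the variation used in \cite{st}. All expressions below are polynomials in $t$, and $O(t^n)$ denotes one that is divisible by $t^n$.

The sum telescopes to give $(\p_t-L_X)\psi_t=i_XF^++O(t^n)$. By (\ref{comm}) and $d_AF^+=0$,
\begin{align*}
(\p_t-L_X)\Theta(\psi_t)&=d_Ai_XF^+-[i_XF\wedge\psi_t]+[i_XF^+\wedge\psi_t]+O(t^n)\\
&=L_XF^+-[i_XF^-\wedge\psi_t]+O(t^n).
\end{align*}
The form $L_XF^+$ is self-dual, so
\begin{equation}\label{transport}
(\p_t-L_X)P^-\Theta(\psi_t)=-P^-[i_XF^-\wedge\psi_t]+O(t^n).
\end{equation}

\subsection{Inductive hypothesis}

Consider the statement
$$H_N:\qquad \nabla^mF^+\equiv0\ \text{ on $M$ for all }m<N.$$
It is vacuous for $N=0$. We assume $H_N$ in this subsection and the next, and deduce $H_{N+1}$. For $v\in T_xM$ and $X\in\fk$, set
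$$\omega(v)=\nabla^N_{v,\dots,v}F^+,\qquad \alpha(v)=i_v\omega(v),\qquad h(X)=(R\alpha(X),\alpha(X)).$$
Then $h$ is a homogeneous polynomial of degree $2n$ on $\fk$.

\begin{lemma}\label{ineq}
For every $X\in\fk$ and every compactly supported $1$-form $w\in\cS$,
$$0\leq h(X)+2(R\alpha(X),w)+(Rw,w)+\|P^-d_Aw\|^2.$$
\end{lemma}
\begin{proof}
By $H_N$, we may discard modulo $\fc$ every term with fewer than $N$ derivatives of $F^+$. Thus $\psi_t\equiv t^n\alpha(X)/n!$. In particular, the right side of (\ref{transport}) is $O(t^n)$. Since $\Theta(\psi_0)=0$, comparing coefficients in (\ref{transport}) gives $P^-\Theta(\psi_t)=O(t^{n+1})$. For $\psi=\psi_t+t^nw/n!$ we therefore have
$$R\psi=\frac{t^n}{n!}R(\alpha(X)+w),\qquad P^-\Theta(\psi)=\frac{t^n}{n!}P^-d_Aw+O(t^{n+1}).$$
As $R$ is symmetric, $\langle R\psi,\psi\rangle$ depends only on $R\psi$. Substitute in (\ref{min}), divide by $(t^n/n!)^2$, and let $t\to0$.
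\end{proof}

\subsection{A Symmetric Tensor}

\begin{lemma}\label{sym}
The tensor
$$T(v_0,\dots,v_N)=R\,i_{v_0}\nabla^N_{v_1,\dots,v_N}F^+$$
is symmetric and trace free in $v_0,\dots,v_N$.
\end{lemma}
\begin{proof}
We may assume $N\geq1$. Exchanging two adjacent derivatives changes $\nabla^NF^+$ by a term of the form
$$\nabla^r\big(Rm\cdot\nabla^sF^++[F^+,\nabla^sF^+]+[F^-,\nabla^sF^+]\big),\qquad r+s=N-2,$$
where $Rm$ is the Riemann curvature. By $H_N$ the last bracket vanishes identically. The other terms are $\equiv0$ by $H_N$ and the Leibniz rule, since $\fc_x$ is a subalgebra. So the $N$ derivatives commute modulo $\fc$, and $T$ is symmetric in $v_1,\dots,v_N$.

Now let $J$ be a string of $N-1$ indices, and use a frame with $\nabla e_a=0$ at $x$. Apply $\nabla_J$ to the equation $d_AF^+=0$ and move one derivative to the front. At $x$ this gives
$$\nabla_J\nabla_aF^+_{bc}-\nabla_J\nabla_bF^+_{ac}\equiv-\nabla_c\nabla_JF^+_{ab}.$$
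As a $1$-form in the index $c$, the right side is $-d_Au$, where $u=\nabla_JF^+_{ab}$. By $H_N$, $u\equiv0$ near $x$, so $R\,d_Au=0$ by (\ref{exact}). Hence $T$ is symmetric in $v_0$ and $v_N$, and therefore in all its arguments. Its trace over $v_0$ and $v_N$ vanishes because $\sum_a\nabla_aF^+_{ac}=0$.
\end{proof}

\begin{proposition}\label{step}
$H_N$ implies $H_{N+1}$.
\end{proposition}
\begin{proof}
Fix $x$, and let $\p_a$ and $\Delta$ be the partial derivatives and the Laplacian in the variable $v\in T_xM$. Since $R\alpha(v)=T(v,\dots,v)$, Lemma \ref{sym} gives
$$R\,\p_a\alpha=n\,R\,i_{e_a}\omega,\qquad R\,\Delta\alpha=0.$$
By the symmetry of $R$ and Lemma \ref{alg}(i),
$$\Delta\langle R\alpha,\alpha\rangle=2n^2\sum_a\langle R\,i_{e_a}\omega,i_{e_a}\omega\rangle=0.$$
By (\ref{normal}), evaluation at $x$ is an orthogonal projection, so $X\mapsto\langle R\alpha(X),\alpha(X)\rangle(x)$ is a harmonic polynomial on $\fk$. Integrating over $x$, we see that $h$ is harmonic.

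Lemma \ref{ineq} with $w=0$ says that $h\geq0$. Since $h(0)=0$, the mean value property gives $h=0$. The term linear in $w$ in Lemma \ref{ineq} must then vanish, so $R\alpha(X)=0$ for all $X\in\fk$. Evaluation is surjective, so $T(v,\dots,v)=0$ for every tangent vector $v$, and $T=0$ by polarization. Lemma \ref{alg}(ii) now gives $\nabla^NF^+\equiv0$.
\end{proof}

\subsection{Splitting}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k^+_x\subset ad(E)_x$ be the span of the components of all the tensors $\nabla^mF^+(x)$, $m\geq0$. By Proposition \ref{step}, $k^+_x$ commutes with $F^-(x)$.

A homogeneous metric is real analytic. In a local Coulomb gauge \cite{uh} the Yang--Mills equation is then an elliptic system with analytic coefficients, and smooth solutions of such systems are analytic \cite{mo}. So along a geodesic $\gamma$, in parallel frames, the components of $\nabla^mF^+$ are analytic functions of arclength. Their Taylor coefficients at $0$ lie in $k^+_{\gamma(0)}$. Hence parallel transport carries $k^+_{\gamma(s)}$ into $k^+_{\gamma(0)}$, and, reversing $\gamma$, onto it. Thus $k^+$ has constant rank. It is spanned by a family of smooth local sections whose derivatives again lie in $k^+$, so it is a $\nabla$-stable subbundle.

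Let $k^-$ be the centralizer of $k^+$. It is a $\nabla$-stable subbundle, because parallel transport preserves brackets. We have $[k^+,k^-]=0$, and $F^\pm$ takes values in $k^\pm$. Consequently $F^\mp$ acts trivially on $k^\pm$, and the curvature of $k^\pm$ is $ad(F^\pm)$.
\end{proof}

\section{Homogeneous Spaces That Are Not Normal}\label{ex}

In this section we prove Theorem \ref{example}. We use the following standard results.
\begin{enumerate}
\item[(U)] On a closed three manifold, a sequence of connections whose curvatures tend to $0$ in $L^p$, $p\geq2$, has a subsequence that converges weakly in $W^{1,p}$, modulo gauge, to a flat connection. In any dimension, uniform bounds on all derivatives of the curvature give a subsequence that converges smoothly on compact sets, modulo gauge. (See \cite{uh} and \cite[Sections 2.3 and 4.4]{dk}.)
\item[(F)] There is a $\delta_0>0$, independent of the closed four manifold, with the following property. The Yang--Mills flow from a smooth connection of energy less than $\delta_0$ exists for all time and does not increase the energy. At time $1$ it satisfies $|\nabla^mF|(x)\leq C_m\sup_{0\leq t\leq 1}\|F(t)\|_{L^2(B_1(x))}$, where $C_m$ depends only on $m$ and the local geometry. (See \cite{str} and \cite[Corollary 1.2 and Proposition 3.1]{wa}.)
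\end{enumerate}

\subsection{The bundle}

Write the Maurer--Cartan form of the unit quaternions $S^3$ as $\theta=\qi\sigma_1+\qj\sigma_2+\qk\sigma_3$, and let $\Gamma=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$ act on the right. For $0<\epsilon\leq1$, the positively curved Berger metric $\epsilon^2\sigma_1^2+\sigma_2^2+\sigma_3^2$ descends to $Y=S^3/\Gamma$. Left multiplication makes $Y$ homogeneous.

Let $P=S^3\times_\Gamma SO(3)$, with $\Gamma$ acting on $SO(3)$ through $Ad$. A connection on $P$ is an $\mathrm{Im}\,\IH$ valued $1$-form $B$ on $S^3$ whose pullback by each $q\in\Gamma$ is $q^{-1}Bq$. The bundle $P$ lifts to $SU(2)$, and a homomorphism $\Gamma\to SU(2)$ is either central or conjugate to the inclusion. So up to gauge $P$ has two flat connections: $\theta$, whose holonomy is trivial, and $0$.

Let $cs(B)\in\IR/\IZ$ be the integral of the first Pontrjagin form along a path from $\theta$ to $B$. This is gauge invariant, and continuous under weak $W^{1,2}$ convergence. On $S^3$ the connections $\theta$ and $0$ differ by a gauge transformation of degree $\pm1$, which contributes $\pm4$ to this integral. Hence
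$$cs(\theta)=0,\qquad cs(0)=\pm4/|\Gamma|=1/2.$$

Conjugation by $\qi$ is an automorphism of $P$. Use it to glue the ends of $P\times[0,\ell]$, $\ell\geq1$, obtaining a bundle $E$ over $Y\times\IR/\ell\IZ$. The connection $0$ descends to a flat connection on $E$, so $p_1(E)=0$. Let $\gamma$ be a loop in $Y$ representing $\qj$. The holonomies of this flat connection on the torus $\gamma\times S^1$ have the anticommuting lifts $\qi$ and $\qj$. So $w_2(E)$ is nonzero on that torus. Consequently,
\begin{equation}\label{hol}
\text{no connection on $E$ has holonomy near $1$ around $\gamma\times\{s\}$ for every $s$,}
\end{equation}
because the homotopy class of this loop of holonomies is the value of $w_2(E)$ on the torus.

Fix a smooth function $b(s)$ equal to $-1$ near $0$ and to $1$ for $s\geq1/2$. Then $A_0=\qi\sigma_1+b(s)(\qj\sigma_2+\qk\sigma_3)$ is a connection on $E$, with curvature
$$2(b^2-1)\,\qi\,\sigma_2\wedge\sigma_3+b'\,ds\wedge(\qj\sigma_2+\qk\sigma_3).$$
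This does not involve $\sigma_1$, so $YM(A_0)=C\epsilon$ with $C$ independent of $\epsilon$ and $\ell$.

\subsection{The minima}

\begin{proof}[Proof of Theorem \ref{example}]
(a) For a connection $A$ on $E$, let $A_s$ be its restriction to $Y\times\{s\}$. The oscillation of $cs(A_s)$ is at most $c\,YM(A)$, with $c$ universal. Fix $0<\delta<\min(\delta_0,1/(16c))$, and then fix $\epsilon$ with $C\epsilon<\delta$. By (U), there is an $\eta>0$ such that $cs(B)$ is within $1/16$ of $0$ or of $1/2$ whenever $\|F_B\|^2_{L^2(Y)}<\eta$. Take $\ell>\delta/\eta$.

If $YM(A)<\delta$, some slice has $\|F_{A_s}\|^2<\eta$. So either all the values $cs(A_s)$ are within $1/8$ of $0$, or all are within $1/8$ of $1/2$. Let $\cU$ be the set of connections with $YM(A)<\delta$ for which the first alternative holds. It is gauge invariant, open and closed in $\{YM<\delta\}$, and contains $A_0$. By (\ref{hol}) it contains no flat connection.

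Run the flow for time $1$ on a minimizing sequence in $\cU$. The sequence stays in $\cU$, and by (F) and (U) a subsequence converges smoothly, modulo gauge. The limit $A^\ell$ minimizes $YM$ on the open set $\cU$, so it is a local minimum.

Since $A^\ell$ is not flat and $p_1(E)=0$, neither $F^+$ nor $F^-$ vanishes identically. If $k^+$ and $k^-$ existed, they would be nonzero and commute. In $\mathfrak{so}(3)$ this forces them to be the same parallel line bundle. On a finite cover $S^3\times S^1$ that trivializes this line bundle, $F$ would be a nonzero harmonic $2$-form. But $H^2(S^3\times S^1;\IR)=0$.

(b) Let $\ell\to\infty$. Each $A^\ell$ is stationary under the flow, so the estimates in (F) hold for it, uniformly in $\ell$. Also $\sup|F_{A^\ell}|$ is bounded away from zero. Otherwise, by (U) with $p>3$, for some large $\ell$ every slice of $A^\ell$ would be $C^0$ close to $\theta$ modulo gauge, contrary to (\ref{hol}). Translate in $s$ so that the supremum is attained at $s=0$. A subsequence then converges on compact sets, modulo gauge, to a nonflat connection $A$ on $Y\times\IR$. It has $YM(A)\leq\delta$, and by (F) it has $\nabla_A^mF_A\in L^2\cap L^\infty$ for all $m$.

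A compactly supported variation that lowered the energy of $A$ would lower that of $A^\ell$ for large $\ell$ in the subsequence. It would leave some slice unchanged, and so would remain in $\cU$, which is impossible. Thus $A$ is minimizing.

By (U), $cs(A_s)\to0$ as $s\to\pm\infty$. The Pontrjagin integral of $A$ is therefore an integer of absolute value at most $c\delta<1$, and so vanishes. As in (a), the existence of $k^\pm$ would now give a nonzero $L^2$ harmonic $2$-form on $S^3\times\IR$. A Riemannian product with $\IR$ has no such form, as the Fourier transform in $s$ shows.
\end{proof}

\begin{thebibliography}{BLS}

\bibitem[BL]{bl} J.-P. Bourguignon and H. B. Lawson, Jr., \emph{Stability and isolation phenomena for Yang--Mills fields}, Comm. Math. Phys. \textbf{79} (1981), 189--230.

\bibitem[BLS]{bls} J.-P. Bourguignon, H. B. Lawson, Jr., and J. Simons, \emph{Stability and gap phenomena for Yang--Mills fields}, Proc. Nat. Acad. Sci. U.S.A. \textbf{76} (1979), 1550--1553.

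\bibitem[Bu]{bu} N. P. Buchdahl, \emph{Analysis on analytic spaces and non-self-dual Yang--Mills fields}, Trans. Amer. Math. Soc. \textbf{288} (1985), 431--469.

\bibitem[DK]{dk} S. K. Donaldson and P. B. Kronheimer, \emph{The Geometry of Four-Manifolds}, Oxford University Press, 1990.

\bibitem[GX]{gx} J. Ge and L. Xiao, \emph{Weakly stable irreducible Yang--Mills fields over $S^4$}, arXiv:2603.17352.

\bibitem[Mo]{mo} C. B. Morrey, Jr., \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I}, Amer. J. Math. \textbf{80} (1958), 198--218.

\bibitem[PR]{pr} R. Penrose and W. Rindler, \emph{Spinors and Space-Time}, Vol. 1, Cambridge University Press, 1984.

\bibitem[St]{st} M. Stern, \emph{Geometry of minimal energy Yang--Mills connections}, J. Differential Geom. \textbf{86} (2010), 163--188. Our references are to the preprint, arXiv:0808.0667.

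\bibitem[Str]{str} M. Struwe, \emph{The Yang--Mills flow in four dimensions}, Calc. Var. Partial Differential Equations \textbf{2} (1994), 123--150.

\bibitem[Uh]{uh} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. \textbf{83} (1982), 31--42.

\bibitem[Wa]{wa} A. Waldron, \emph{Long-time existence for Yang--Mills flow}, Invent. Math. \textbf{217} (2019), 1069--1147; arXiv:1610.03424.

\end{thebibliography}

\end{document}
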